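# The limits of distance-based change point detection in high dimensional data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many nonparametric change point tests use a sample of $N$ vectors in $\mathbb R^d$ only through the Euclidean distances between them. We determine how large $N$ must be for any such test to detect a given change, when the coordinates form a weakly dependent stationary sequence with an arbitrarily small Gaussian component. Every change has an order $v\in\{1,2,\ldots,\infty\}$, computed from cumulants of order at most four, and the critical sample size is $d^{1-1/v}$. One test, which needs no knowledge of the distributions, is consistent above this size. Below it no test has power, because the laws of the whole distance matrix under the two hypotheses merge in total variation. For finite $v$ the threshold is sharp up to constants, and for $v=\infty$ its exponent is sharp. All orders occur. We also give lower bounds for tests based on slightly perturbed $L_p$ distances, for every $p\ge1$.

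*Keywords:* change point, interpoint distances, large dimensional vectors, cumulants, total variation.

## 1. Introduction

Interpoint distances are a standard tool for detecting a change in distribution without a parametric model. They underlie the energy statistics of Matteson and James (2014), the radial kernels used in methods such as that of Arlot et al. (2019), and the graph-based scans of Chen and Zhang (2015). These procedures can be computed in any dimension, and are often applied when the dimension $d$ exceeds the sample size $N$.

In that regime they can miss large changes. This led Boniece, Horváth and Jacobs (2024) to build tests from $L_p$ norms. In their simulations a change in the tails of the coordinates is detected with $p=1$, but not with $p=2$ or with the energy statistic. Such failures raise a basic question: does the statistic waste information, or is the information absent from the distances?

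Let $\mathbf X_1,\ldots,\mathbf X_N$ be independent vectors in $\mathbb R^d$. Let $P_d$ and $Q_d$ be the laws of $d$ consecutive terms of two stationary sequences with laws $P\neq Q$. We test

$$H_0:\ \mathbf X_1,\ldots,\mathbf X_N\sim P_d$$

against

$$H_A:\ \mathbf X_1,\ldots,\mathbf X_{k_1}\sim P_d,\qquad \mathbf X_{k_1+1},\ldots,\mathbf X_N\sim Q_d,$$

where $k_1=\lfloor N\eta\rfloor$ and $0<\eta<1$. A *Euclidean test* is any possibly randomized test that depends only on the matrix $D=(\|\mathbf X_i-\mathbf X_l\|)_{i,l\le N}$. We place no limit on its computing time, and it may be tailored to $P$, $Q$ and $\eta$.

Our main result, Theorems 3.1 and 3.2, answers the question for this whole class. We attach to $(P,Q)$ an explicit order $v$ and show that the critical sample size is $d^{1-1/v}$. Detection therefore passes through the infinite sequence of thresholds

$$1,\quad d^{1/2},\quad d^{2/3},\quad d^{3/4},\quad\ldots,\quad d .$$

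The dependence between coordinates may be nonlinear, and it may be the feature that changes. For independent coordinates only three thresholds occur. A change in mean, variance or kurtosis is detectable as soon as $N\to\infty$. A change that preserves these but alters the skewness needs $N$ of order $d^{1/2}$. All other changes need $N=d^{1+o(1)}$, however many moments agree.

The closest earlier results concern particular statistics. Zhu and Shao (2021) and Chakraborty and Zhang (2021) showed that in small samples the energy distance and the maximum mean discrepancy mainly respond to means and traces of covariance matrices. Yan and Zhang (2023) found that these statistics mainly capture the first two moments when $N=o(d^{3/2})$, and the first $2r$ moments when $N=o(d^{2r-1/2})$. Our results show that the distances contain much more than these statistics extract, and identify what they do not contain. Other recent nonparametric procedures for high dimensional changes include Ray Choudhury and Xie (2026) and Zhao and Feng (2026).

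Bounds that apply to all tests can be drawn from Gaussian approximations of Gram matrices (Bubeck et al., 2016; Bubeck and Ganguly, 2018). Such approximations require $N^3\ll d$, so they do not reach even the threshold $d^{1/2}$. We instead compare two non-Gaussian distance matrices directly. Chételat and Wells (2019) found a different infinite sequence of transitions for the Wishart law itself.

Several ingredients have precedents. We use Lindeberg replacement, as in Chatterjee (2006) and the four moment theorem of Tao and Vu (2011). Our expansion by local resampling is related to the cumulant expansions of Khorunzhy et al. (1996) and Erdős et al. (2019). Graph-indexed cumulants for invariant testing problems appear in Kunisky et al. (2024). Estimating functionals of powers of a covariance matrix from $N\ll d$ observations is an idea of Kong and Valiant (2017, 2018).

Section 2 gives the framework and the test, Section 3 the results, and Section 4 some open problems. Appendix A contains examples, and Appendices B–D contain the proofs.

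## 2. Framework

We write $\|\cdot\|$ for the Euclidean norm of a vector and the Frobenius norm of a matrix or tensor, and $\mathrm{TV}$ for total variation distance. Constants $C,c>0$ may depend on $P$, $Q$ and fixed parameters, but not on $N$, $d$ or the test.

**Assumption 2.1.** $\mathbf X_1,\ldots,\mathbf X_N$ are independent.

This assumption holds throughout. The next two concern a stationary sequence $(\xi_t)_{t\in\mathbb Z}$ of coordinates.

**Assumption 2.2.** $\xi_t=g((\epsilon_{t+j})_{j\in\mathbb Z})$ for a measurable function $g$ and i.i.d. random elements $\epsilon_j$. For every $p\geq 1$,

$$\|\xi_0\|_{L^p}\le C_p,\qquad \big\|\xi_0-E(\xi_0\mid\epsilon_{-r},\ldots,\epsilon_r)\big\|_{L^p}\le C_pe^{-c_pr},\quad r\ge0 .$$

This covers linear processes with exponentially decaying coefficients and many nonlinear models. It makes the cumulants of each order absolutely summable (Lemma D.1).

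**Assumption 2.3.** $\xi_t=Y_t+sG_t$ for some $s>0$, where $Y$ satisfies Assumption 2.2 and the $G_t$ are i.i.d. standard normal and independent of $Y$.

Assumption 2.3 is used only for the lower bound. Some smoothness is necessary there, since one exact distance separates lattice data from continuous data.

Let $\gamma(j)=\operatorname{cov}(\xi_0,\xi_j)$, and let $\gamma^{*a}$ be its $a$-fold convolution, with $\gamma^{*0}(j)=1\{j=0\}$. For integers $a,b\ge0$ put

$$\Lambda_{a,b}(P)=\sum_{j,k,l\in\mathbb Z}\operatorname{cum}(\xi_0,\xi_j,\xi_k,\xi_l)\,\gamma^{*a}(j)\,\gamma^{*b}(l-k).$$

If $\mathbf X\sim P_d$ is centered with covariance matrix $\Sigma$, this is the contribution per coordinate of the fourth cumulants to $\operatorname{cov}(\mathbf X^\top\Sigma^a\mathbf X,\mathbf X^\top\Sigma^b\mathbf X)$.

**Definition 2.1.** The *order* $v$ of $(P,Q)$ is the smallest of the following numbers, and $v=\infty$ if there are none:

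- $1$, if the means or the autocovariance functions differ;
- $2$, if some joint cumulant of order three differs;
- $a+b+1$, for each $(a,b)$ with $\Lambda_{a,b}(P)\ne\Lambda_{a,b}(Q)$.

Our test compares the two ends of the sample. Put $\mathbf X_i'=\mathbf X_{N+1-i}$ and

$$V_i=(2\mathbf X_{3i-2}-\mathbf X_{3i-1}-\mathbf X_{3i})/\sqrt6 ,$$

and define $V_i'$ in the same way from the $\mathbf X_i'$. For a finite array $(z_\iota)$ let $R(z)=|\sum z_\iota|/(\sum z_\iota^2)^{1/2}$, with $0/0=0$. For $n\ge2$ we use three kinds of statistics.

(a) For $k=1,2,3$, let $R_k(n)=R(z)$ with

$$z_{il}=\big\langle W_i^{\otimes k}-W_i'^{\otimes k},\,W_l^{\otimes k}-W_l'^{\otimes k}\big\rangle,\qquad 1\le i<l\le n .$$

Here $(W,W')=(\mathbf X,\mathbf X')$ for $k=1$, and $(W,W')=(V,V')$ for $k=2,3$.

(b) For $a,b\ge0$, let $\hat\Sigma_h=n^{-1}\sum_{i=(h+1)n+1}^{(h+2)n}V_iV_i^\top$. Put $A=\hat\Sigma_1\cdots\hat\Sigma_a$ and $A'=\hat\Sigma_{a+1}\cdots\hat\Sigma_{a+b}$, an empty product being the identity. With

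$$\phi(x,y)=(x^\top Ax-y^\top Ay)(x^\top A'x-y^\top A'y),$$

let $R_{a,b}(n)=R(z)$, where $z_i=\phi(V_{2i-1},V_{2i})-\phi(V'_{2i-1},V'_{2i})$ for $1\le i\le n$.

(c) With the supremum taken over the half-spaces $H\subset\mathbb R^d$, let

$$R_\infty(n)=(nd)^{-1/2}\sup_H\Big|\sum_{i\le n}\big(1\{\mathbf X_i\in H\}-1\{\mathbf X_i'\in H\}\big)\Big| .$$

Each statistic is invariant under isometries of $\mathbb R^d$. Since $D$ determines the sample up to an isometry, each is a function of $D$.

List these statistics as $R^{(1)},R^{(2)},\ldots$, and choose integers $c_j$ such that $R^{(j)}(n)$ uses only the first and last $c_jn$ observations. Our test statistic is

$$T_{N,d}=\sum_{j,h\ge1}2^{-j-h}R^{(j)}\big(\lfloor2^{-h}N/c_j\rfloor\big),$$

where terms with argument less than $2$ are omitted.

## 3. Theoretical results

### 3.1. Size and power

For $v=\infty$ we read $d^{1-1/v}$ as $d$.

**Theorem 3.1.**

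(i) There is an absolute constant $C_*$ such that, for all $N,d$, all $0<\alpha<1$ and every i.i.d. sample in $\mathbb R^d$, we have $\Pr\{T_{N,d}>C_*/\alpha\}\le\alpha$.

(ii) Let $P\ne Q$ satisfy Assumption 2.2 and have order $v$. Under $H_A$, $T_{N,d}\to\infty$ in probability whenever

$$\min\{N,d\}\to\infty\qquad\text{and}\qquad N/d^{1-1/v}\to\infty .$$

The statistic is designed to attain the threshold, and we have not tuned it for finite samples. The supremum in (c) is expensive to compute, but it is needed only for $v=\infty$.

### 3.2. Optimality

Let $D^0$ be the distance matrix under $H_0$. Let $D^1$ be the distance matrix when an arbitrary nonrandom set of observations has law $Q_d$ and the others have law $P_d$. This includes $H_A$, as well as repeated switches between the two laws.

**Theorem 3.2.** Let $P$ and $Q$ satisfy Assumptions 2.2 and 2.3 and have order $v\ge2$. Fix $\delta>0$. Uniformly for $N\le d^{1-\delta}$, as $d\to\infty$,

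$$\mathrm{TV}(D^0,D^1)\le C\Big(\frac{N^v}{d^{v-1}}\Big)^{1/2}+d^{o(1)}\Big(\frac Nd\Big)^{1/2},\tag{3.1}$$

where the first term is absent if $v=\infty$. Hence the power of every Euclidean test is at most its size plus $o(1)$ in each of the following cases:

(i) $v<\infty$ and $N=o(d^{1-1/v})$;

(ii) $v=\infty$ and $N\le d^{1-\delta}$.

The exponents have a simple explanation. The joint cumulants of inner products are indexed by connected multigraphs whose vertices are observations. A graph with $m$ vertices and $k$ edges contributes at most order $N^md^{2-k}$ to the squared signal. Graphs with $k=m$ see only covariances, and graphs with $k\ge m+2$ contribute nothing while $N\ll d$. The graphs with $k=m+1$ become visible at $N=d^{1-1/m}$, and they see exactly the third cumulants and the numbers $\Lambda_{a,b}$.

**Remark 3.1.** The proof gives (3.1) with an extra factor $s^{-C(\delta)}$, uniformly for $0<s\le1$ with the sequences $Y$ held fixed. So if $P$ and $Q$ satisfy only Assumption 2.2, adding Gaussian noise of size $d^{-c}$, with $c=c(\delta)>0$ small, already makes the change undetectable for $N\le d^{1-1/v-\delta}$.

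### 3.3. Other $L_p$ norms

For $1\le p<2$, the $L_p$ distances detect every change in the one-dimensional marginal law as $d\to\infty$. Indeed, $d^{-1}\|\mathbf X_i-\mathbf X_l\|_p^p$ converges by the ergodic theorem, and the limits within and between segments cannot all agree, by the energy inequality (Székely and Rizzo, 2005). Example A.2 shows that the same change can require a Euclidean sample size of $d^{1-o(1)}$. This supports the use of $p=1$ by Boniece et al. (2024).

Our method also limits what any $L_p$ norm can achieve. Let $\psi$ be symmetric and satisfy

$$|\psi(x,y)-\psi(x',y)|\le C(1+|x|+|x'|+|y|)^C|x-x'| .$$

An example is $\psi(x,y)=|x-y|^p$ with $p\ge1$. Here we add the noise to the distances. Fix $s>0$ and let

$$\tilde D_{il}=\sum_{t=1}^d\psi(X_{i,t},X_{l,t})+s\sqrt d\,(Z_{ii}+Z_{ll}+Z_{il}),\qquad i<l,$$

where the $Z_{il}$, $i\le l$, are independent standard normal variables, independent of the data. The noise is an arbitrarily small multiple of $\sqrt d$, the scale on which the sum itself fluctuates. Define $\tilde D^0$ and $\tilde D^1$ as in Section 3.2.

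**Theorem 3.3.** Let $P$ and $Q$ satisfy Assumption 2.2. Then $\mathrm{TV}(\tilde D^0,\tilde D^1)\to0$ as $d\to\infty$ in each of the following cases:

(i) all two-dimensional marginals of $P$ and $Q$ agree, and $N=o(d^{1/2})$;

(ii) all four-dimensional marginals agree, and $N\le d^{1-\delta}$ for some $\delta>0$.

Zhu and Shao (2021) showed that the $L_1$ energy test has trivial power for fixed $N$ when bivariate marginals agree. For perturbed distances, part (i) extends this to every test, every $p$ and all $N=o(d^{1/2})$.

## 4. Conclusion

For weakly dependent stationary coordinates, Euclidean distances from $N\le d^{1-\delta}$ observations reveal a change only through its mean, its autocovariances, its third cumulants and the numbers $\Lambda_{a,b}$. We have found the sample size at which each becomes visible.

Several questions remain. For $v=\infty$ we have not closed the gap between $d^{1-\delta}$ and $d$. We have not determined the optimal power when $N$ is of exact order $d^{1-1/v}$. It would also be useful to weaken Assumption 2.3, and to prove Theorem 3.3 without perturbing the distances.

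## Appendix A. Some examples

**Example A.1 (Linear processes).** Let $\xi_t=\sum_j\alpha_j\zeta_{t-j}+\Gamma_t$. Here $\alpha\ne0$ decays exponentially, and the $\zeta_j$ are centered and i.i.d. with all moments finite and fourth cumulant $\kappa_4$. The sequence $\Gamma$ is an independent Gaussian moving average of finite order with positive spectral density. Assumptions 2.2 and 2.3 hold, and direct summation gives

$$\Lambda_{a,b}=\kappa_4\,\beta_a\beta_b,\qquad \beta_a=\sum_{j,l}\alpha_j\alpha_l\gamma^{*a}(j-l).\tag{A.1}$$

Suppose only the law of $\zeta$ changes. Then $v=1$ if its variance or fourth cumulant changes. Otherwise $v=2$ if its third cumulant changes, and $v=\infty$ if it does not. Thus a change in kurtosis is easier to detect than a change in skewness.

**Example A.2 (All orders occur).** Fix $h\ge1$, and let $\zeta$ be uniform with mean zero and variance one. Under $P$ and $Q$ respectively, let

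$$\xi_t=(\zeta_t+\zeta_{t-h})/\sqrt2+\Gamma_t,\qquad \xi_t=\zeta_t+\Gamma_t' .$$

Choose the Gaussian parts so that both sequences have $\sum_j\gamma(j)e^{ij\lambda}=5+2\cos\lambda$. All third cumulants vanish.

In (A.1) we have $\beta_a=\gamma^{*a}(0)+\gamma^{*a}(h)$ under $P$, and $\beta_a=\gamma^{*a}(0)$ under $Q$. Since $\gamma^{*a}(h)=0$ for $a<h$ and $\gamma^{*h}(h)=1$, the order is $h+1$. The critical sample size is $d^{h/(h+1)}$. If we replace $5+2\cos\lambda$ by the constant $5$, then $v=\infty$. In all these cases the fourth moment of every coordinate changes.

**Example A.3 (A change of dependence).** Let $U_t$ be i.i.d. uniform, and call $t$ marked if $U_t>U_j$ for $0<|j-t|\le4$. Let $\sigma_t$ be independent fair signs. Put $\xi_t=\sigma_{t-4}\cdots\sigma_{t-1}$ if $t-4$ is marked, and $\xi_t=\sigma_t$ otherwise.

Any four coordinates are independent fair signs, but $E\xi_0\cdots\xi_4=1/9$. A single raw observation distinguishes this sequence from $(\sigma_t)$ as $d\to\infty$. Yet Theorem 3.3(ii) applies to the pair, for every $p$.

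## Appendix B. Preliminary lemmas

Let $\mathcal S$ be the space of symmetric $N\times N$ matrices with the Frobenius inner product. Let $\mathcal K$ be either $\mathcal S$ or its positive semidefinite cone. Call a smooth function $u$ on $\mathcal K$ *admissible* if, for each fixed $k\ge0$ and all large $d$,

$$\sup_{\mathcal K}\|\nabla^ku\|\le C_kd^{-k/2}.$$

Our bounds use only finitely many of the constants $C_k$, and are linear in the largest of these.

**Lemma B.1.** Let $|f|\le1$ be measurable and $N\le d/2$. Let $G$ be an $N\times d$ standard Gaussian matrix. For $S\succeq0$, choose an $N\times d$ matrix $Y$ with $YY^\top=S$, and put

$$u(S)=Ef\big((Y+sG)(Y+sG)^\top\big).$$

Then $u$ is well defined and admissible, with $C_k=C(k)s^{-2k}$.

*Proof.* By scaling, take $s=1$. Two choices of $Y$ differ by right multiplication by an orthogonal matrix, so $u$ is well defined. Taking $Y=[S^{1/2},0]$ shows that $u$ is continuous on the cone and smooth in its interior.

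Fix $S\succ0$ and let $n=\lfloor d/2\rfloor$. Since $d-n\ge N$, we can write $S=Y_0Y_0^\top$ with $Y_0$ of size $N\times(d-n)$. For $B\in\mathbb R^{N\times n}$ let $U(B)=u(S+BB^\top)$.

Taking $Y=[Y_0,B]$ shows that $U(B)=EF(B+G')$, where $|F|\le1$ and $G'$ is standard Gaussian. The derivatives of $U$ at zero are the inner products of $F$ with the Hermite polynomials. Bessel's inequality gives $\sum_\alpha(\partial^\alpha U(0))^2/\alpha!\le1$, and hence

$$\|\nabla^{2k}U(0)\|^2\le(2k)! .\tag{B.1}$$

Let $E_{il}=e_ie_l^\top+e_le_i^\top$. For distinct columns $j_1,\ldots,j_k$, the chain rule gives

$$\frac{\partial^{2k}U(0)}{\partial B_{i_1j_1}\partial B_{l_1j_1}\cdots\partial B_{i_kj_k}\partial B_{l_kj_k}}=\nabla^ku(S)[E_{i_1l_1},\ldots,E_{i_kl_k}].$$

Square this and sum over all these indices. By (B.1),

$$4^k\,n(n-1)\cdots(n-k+1)\,\|\nabla^ku(S)\|^2\le(2k)! .$$

The derivatives are thus bounded on an open convex set, so they extend continuously to its closure with the same bounds. ∎

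We next compare sums of random matrices on admissible functions. Let $\epsilon_{i,t}$, $1\le i\le N$, $t\in\mathbb Z$, be i.i.d. We call $(\epsilon_{i,t})_t$ *row* $i$. For $e=0,1$, let $(M_t^e)_{t\in\mathbb Z}$ take values in $\mathcal K$ and satisfy the following.

**(M1)** The entry $M^e_{t,il}$ is a function, not depending on $t$, of $(\epsilon_{i,t+j},\epsilon_{l,t+j})_{j\in\mathbb Z}$. It satisfies the bounds of Assumption 2.2 uniformly in $i,l,N$.

**(M2)** For $i\ne l$, $E(M^e_{t,il}\mid\text{row }i)=0$.

Identify a homogeneous polynomial $a_k(T)$ of degree $k$ on $\mathcal S$ with its symmetric coefficient tensor. The norm of this tensor is at most the $\ell^2$ norm of any array of coefficients that represents $a_k$. For $a=\sum_ka_k$, set

$$a(\nabla)u=\sum_k\langle a_k,\nabla^ku\rangle,\qquad\|a\|_*=\sum_kd^{-k/2}\|a_k\| .$$

This norm is submultiplicative. If $a$ has bounded degree and $u$ is admissible, then $|a(\nabla)u|\le C\|a\|_*$, and $a(\nabla)u/\|a\|_*$ is admissible.

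Fix $\delta>0$, put $L=\lceil6/\delta\rceil$, and define

$$\Theta^e(T)=\sum_{k=1}^L\frac1{k!}\sum_{t_2,\ldots,t_k\in\mathbb Z}\operatorname{cum}\big(\langle T,M_0^e\rangle,\langle T,M^e_{t_2}\rangle,\ldots,\langle T,M^e_{t_k}\rangle\big).$$

**Proposition B.1.** If (M1) and (M2) hold, $N\le d^{1-\delta}$ and $u$ is admissible, then

$$\Big|Eu\Big(\sum_{t=1}^dM_t^1\Big)-Eu\Big(\sum_{t=1}^dM_t^0\Big)\Big|\le Cd\,\|\Theta^1-\Theta^0\|_*+d^{o(1)}(N/d)^{1/2}.$$

We prepare the proof with a truncation and two lemmas.

Let $r=\lceil\log^2d\rceil$. Replace $M_t^e$ by its conditional expectation given the $\epsilon_{i,j}$ with $i\le N$ and $|j-t|\le r$. This preserves (M1), (M2) and membership of $\mathcal K$. By the bound on $\nabla u$ and Lemma D.1, it changes both sides of the proposition by $O(d^{-A})$ for every $A$. We therefore assume that $M_t^e$ depends only on innovations within distance $r$ of $t$.

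Fix a column $\tau\in\{1,\ldots,d\}$. For $0\le\theta\le1$, let

$$S_\theta=\sum_{t=1}^{\tau-1}M_t^1+(1-\theta)M_\tau^0+\theta M_\tau^1+\sum_{t=\tau+1}^dM_t^0,\qquad\dot S=M_\tau^1-M_\tau^0 .$$

Let

$$\Psi_\theta(T)=\sum_{k=1}^L\frac1{k!}\operatorname{cum}_k\big(\langle T,S_\theta\rangle\big),$$

where $\operatorname{cum}_k$ is the $k$th cumulant. A dot denotes differentiation in $\theta$. All estimates below are uniform in $\tau$ and $\theta$.

We regard a list $G=((i_1,l_1),\ldots,(i_k,l_k))$ as a multigraph with vertex set $V(G)$, in which a loop adds two to the degree of its vertex. Write $T^G=\prod_aT_{i_al_a}$, and let $\partial^G$ be the corresponding derivative. At most $C_kN^m$ lists of length $k$ have $m$ vertices.

**Lemma B.2.** The part of $\dot\Psi_\theta$ of degree $k$ has $\|\cdot\|_*$ norm at most $d^{o(1)}(N/d)^{k/2}$.

*Proof.* This part is represented by the coefficients

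$$\frac1{(k-1)!}\operatorname{cum}\big(\dot S_{i_1l_1},S_{\theta,i_2l_2},\ldots,S_{\theta,i_kl_k}\big).$$

Only columns within distance $2kr$ of $\tau$ contribute, so each coefficient is at most $d^{o(1)}$ in absolute value.

The coefficient vanishes if $G$ is disconnected, because rows are independent. It also vanishes if $G$ has a vertex of degree one. In that case, by (M2), every moment containing the factor attached to that vertex is zero.

The remaining graphs have all degrees at least two, and so have at most $k$ vertices. There are at most $CN^k$ of them. ∎

The next lemma is the main step. A direct Taylor expansion in a whole column fails, because $\|\dot S\|$ can be of order $N\gg\sqrt d$. We instead resample boundedly many rows at a time, which moves $S_\theta$ by only about $\sqrt N$.

**Lemma B.3.** For admissible $u$,

$$\frac{d}{d\theta}Eu(S_\theta)=E\big[\dot\Psi_\theta(\nabla)u(S_\theta)\big]+O(d^{-2}).$$

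*Proof.* Write $S=S_\theta$. Call a random polynomial $g(T)=\sum_Gh_GT^G$ *local of degree $k$* if:

- the sum runs over connected lists of length $k$;
- $h_G$ depends only on the $\epsilon_{i,t}$ with $i\in V(G)$ and $|t-\tau|\le Cr$;
- for each $p$, $\max_G\|h_G\|_{L^p}\le d^{o(1)}$.

A connected list has at most $k+1$ vertices. By the Cauchy–Schwarz inequality, a local polynomial of degree $k$ therefore satisfies

$$\big|E[g(\nabla)u(S)]\big|\le Cd^{-k/2}\Big(\sum_GEh_G^2\Big)^{1/2}\le d^{o(1)}N^{1/2}(N/d)^{k/2}.\tag{B.2}$$

For $k>L$ this is $O(d^{-2})$. The derivative of $Eu(S_\theta)$ equals $E[g(\nabla)u(S)]$ for $g(T)=\langle T,\dot S\rangle$, which is local of degree one.

Now let $g$ be local of degree $k\le L$. For each $G$, replace the innovations on which $h_G$ is allowed to depend by independent copies. Call the resulting matrix $S+\Delta^G$. It has the law of $S$ and is independent of $h_G$. Hence

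$$E[h_G\partial^Gu(S)]=Eh_G\cdot E\partial^Gu(S)-E\big[h_G\{\partial^Gu(S+\Delta^G)-\partial^Gu(S)\}\big].\tag{B.3}$$

The entry $\Delta^G_{il}$ vanishes unless $i$ or $l$ lies in $V(G)$. It depends only on the original and copied innovations of rows $i$ and $l$ in a window of length $O(r)$ about $\tau$. Its $L^p$ norms are $O(r)$. In particular, $\|\Delta^G\|$ has $L^p$ norms at most $d^{o(1)}N^{1/2}$.

Expand the difference in (B.3) about $S$ to a fixed order $J\ge L$. The segment from $S$ to $S+\Delta^G$ lies in $\mathcal K$ by convexity. Summed over $G$, the Taylor remainders are at most

$$d^{o(1)}N^{L+1}(N/d)^{(J+1)/2},$$

which is $O(d^{-2})$ if $J$ is large enough.

Consider the Taylor term of order $j$, where $1\le j\le J$. It appends to $G$ a further $j$ edges, each meeting $V(G)$, so the extended list is connected. Its coefficient is $h_G/j!$ times the corresponding $j$ entries of $\Delta^G$. The evaluation point $S$ does not involve the copies, so we may integrate the copies out of this coefficient. The result depends only on the rows of the extended list, in a window of length $O(r)$. Its $L^p$ norms are at most $d^{o(1)}$ by Hölder's inequality.

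We have shown that

$$E[g(\nabla)u(S)]=E[\bar g(\nabla)u(S)]+\sum_{j=1}^JE[g_j(\nabla)u(S)]+O(d^{-2}),$$

where $\bar g=Eg$ is nonrandom and $g_j$ is local of degree $k+j$.

Apply this identity repeatedly to every local term of degree at most $L$. The degree increases each time, so the procedure stops after boundedly many steps. Bound the terms of degree greater than $L$ by (B.2). This gives

$$E\langle\dot S,\nabla u(S)\rangle=E[b(\nabla)u(S)]+O(d^{-2}),$$

where $b$ is a nonrandom polynomial of degree at most $L$ that does not depend on $u$.

It remains to identify $b$. Every discarded term involves a derivative of $u$ of order greater than $L$. The identity is therefore exact for the polynomials $u(S)=\langle T,S\rangle^k/k!$ with $k\le L$. In terms of the formal power series $F_\theta(T)=\sum_kE\langle T,S_\theta\rangle^k/k!$, this says that $\dot F_\theta=bF_\theta$ up to degree $L$. Since $\Psi_\theta$ is the truncation of $\log F_\theta$ at degree $L$, we obtain $b=\dot\Psi_\theta$. ∎

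*Proof of Proposition B.1.* Let $B_\theta$ be the truncation of $\exp(\Psi_1-\Psi_\theta)$ at degree $L$. By Lemma B.2 and submultiplicativity, its part of degree $k\ge1$ has norm at most $d^{o(1)}(N/d)^{k/2}$. In particular, $B_\theta(\nabla)u$ is admissible. Lemma B.3 gives

$$\frac d{d\theta}E[B_\theta(\nabla)u(S_\theta)]=E\big[(\dot B_\theta+\dot\Psi_\theta B_\theta)(\nabla)u(S_\theta)\big]+O(d^{-2}).$$

The terms of $\dot B_\theta+\dot\Psi_\theta B_\theta$ of degree at most $L$ cancel. Its norm is therefore at most $d^{o(1)}(N/d)^{(L+1)/2}=O(d^{-2})$.

Integrate over $\theta$, using $B_1=1$ and $\|B_0-1\|_*\le\exp\|\Psi_1-\Psi_0\|_*-1$. Since $\|\Psi_1-\Psi_0\|_*\to0$, we get

$$|Eu(S_1)-Eu(S_0)|\le C\|\Psi_1-\Psi_0\|_*+O(d^{-2}).\tag{B.4}$$

We claim that $\Psi_1-\Psi_0=\Theta^1-\Theta^0$ when $2Lr<\tau\le d-2Lr$. Expand each cumulant as a sum over tuples of columns. Only tuples that contain $\tau$ and have diameter at most $2Lr$ contribute to the difference, so the endpoints $1$ and $d$ play no role.

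Fix a shape $(0,t_2,\ldots,t_k)$. Let $\varphi(j)$ be the joint cumulant at columns $(j,j+t_2,\ldots,j+t_k)$ when negative columns use $M^1$ and the other columns use $M^0$. By joint stationarity, this shape contributes

$$\frac1{k!}\sum_{j\in\mathbb Z}\{\varphi(j-\tau-1)-\varphi(j-\tau)\}=\frac1{k!}\{\varphi(-\infty)-\varphi(\infty)\}.$$

Here $\varphi(-\infty)$ is the cumulant for $M^1$ alone and $\varphi(\infty)$ is that for $M^0$ alone. Summing over shapes proves the claim.

There are $O(r)$ other columns, and Lemma B.2 bounds (B.4) by $d^{o(1)}(N/d)^{1/2}$ for each of them. Summing (B.4) over $\tau=1,\ldots,d$ completes the proof. ∎

## Appendix C. Proofs of Theorems 3.1–3.3

**Proof of Theorem 3.1.** (i) Suppose the sample is i.i.d. Exchanging the primed and unprimed vectors belonging to index $i$ preserves the joint law. It reverses the sign of $z_i$ in (b), and of all the $z_{il}$ and $z_{li}$ in (a). Thus the cross terms in $R(z)^2$ have mean zero, and $ER(z)^2\le1$.

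For a class of sets of Vapnik–Chervonenkis dimension $m$, the expected uniform deviation of an empirical measure is at most $C(m/n)^{1/2}$, with $C$ absolute (Vershynin, 2018, Theorem 8.3.23). Half-spaces have $m=d+1$, so $ER_\infty(n)\le C$. Hence $ET_{N,d}\le C_*$, and Markov's inequality applies.

(ii) Fix $h$ with $2^{-h}<\min\{\eta,1-\eta\}$. For this $h$, the unprimed observations have law $P_d$ and the primed ones have law $Q_d$. It suffices to show that one statistic diverges when $n$ is of order $N$.

The vector $V_i$ is centered. Its second, third and fourth cumulant tensors are those of $\mathbf X_1$ multiplied by $1$, $6^{-1/2}$ and $1/2$ respectively.

*Cumulants of order $k\le3$ differ.* By stationarity,

$$Ez_{12}=\|EW_1^{\otimes k}-EW_1'^{\otimes k}\|^2\ge cd .$$

Lemma D.2 gives $Ez_{12}^2\le Cd^{q}$, where $q=\max\{k,2\}$. The entries of $EW_1^{\otimes k}-EW_1'^{\otimes k}$ have absolute sum $O(d)$. So $E(z_{12}\mid W_1,W_1')$ has second moment $O(d^2)$, by Minkowski's inequality.

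The average of the $z_{il}$ is a U-statistic, and its variance is therefore $O(d^2/n+d^q/n^2)$. This is $o(d^2)$ if $nd^{1-q/2}\to\infty$. In that case $\sum z_{il}\ge cn^2d$ with probability tending to one, while $\sum z_{il}^2=O_P(n^2d^q)$. Thus $R_k(n)\to\infty$ in probability. The condition is $n\to\infty$ for $k=1,2$, and $n/\sqrt d\to\infty$ for $k=3$.

*The autocovariances agree, and $\Lambda_{a,b}(P)\ne\Lambda_{a,b}(Q)$ with $a+b+1=v$.* Let $\Sigma$ be the common covariance matrix. Let $K$ be the difference of the fourth cumulant tensors of $P_d$ and $Q_d$, and put

$$K(A,A')=\sum_{i,j,k,l}K_{ijkl}A_{ij}A'_{kl}.$$

By Lemma D.1 and the Cauchy–Schwarz inequality, $|K(A,A')|\le C\|A\|\|A'\|$.

Given $A$ and $A'$, the $z_i$ are i.i.d. The mean of $\phi$ is twice the covariance of two quadratic forms, and the terms depending only on $\Sigma$ cancel in $z_i$. Hence $E(z_i\mid A,A')=K(A,A')$. By independence of the $\hat\Sigma_h$ and the decay of the cumulants,

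$$Ez_i=K(\Sigma^a,\Sigma^b)=d\{\Lambda_{a,b}(P)-\Lambda_{a,b}(Q)+o(1)\}.$$

Put $\varrho=1+d/n$. By Lemma D.2, multiplying a matrix on either side by an independent $\hat\Sigma_h$ increases its expected squared norm by a factor at most $C\varrho$. So $E\|A\|^2\le Cd\varrho^a$ and $E\|A'\|^2\le Cd\varrho^b$. The same lemma then gives

$$Ez_i^2\le C\,E\|A\|^2\,E\|A'\|^2\le Cd^2\varrho^{v-1}.$$

Next, write $K(A,A')=\langle B,A\rangle$, where $B$ depends only on $A'$ and $\|B\|\le C\|A'\|$. If $A=A_1\hat\Sigma_hA_2$, the variance of $\langle B,A\rangle$ over $\hat\Sigma_h$ alone is at most $C\|A_1^\top BA_2^\top\|^2/n$. This has expectation at most $Cd\varrho^{v-2}/n$. The factors of $A'$ are treated in the same way.

The Efron–Stein inequality now bounds $\operatorname{var}K(A,A')$ by $Cd\varrho^{v-2}/n$. Therefore $n^{-1}\sum z_i$ has variance $O(d^2\varrho^{v-1}/n)$. The assumption $n/d^{1-1/v}\to\infty$ gives $\varrho^{v-1}/n\to0$. So $|\sum z_i|\ge cnd$ with probability tending to one, while $\sum z_i^2=O_P(nd^2\varrho^{v-1})$. Thus $R_{a,b}(n)\to\infty$ in probability.

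*The order is infinite.* Some finite-dimensional marginals of $P$ and $Q$ differ. By the Cramér–Wold theorem, some half-space involving a fixed set of coordinates has different probabilities under the two laws. Hence $R_\infty(n)\ge(n/d)^{1/2}(c-o_P(1))\to\infty$. ∎

**Proof of Theorem 3.2.** The means agree, and we may subtract them. We may also use the same $s$ for both laws, by absorbing excess Gaussian variance into $Y$.

The sequences $Y$ for $P$ and $Q$ have the common autocovariance $\gamma_Y(j)=\gamma(j)-s^21\{j=0\}$. Their higher cumulants are those of $P$ and $Q$. Since $\gamma_Y^{*a}$ is a linear combination of the $\gamma^{*a'}$ with $a'\le a$, their numbers $\Lambda_{a,b}$ agree whenever $a+b+1<v$.

Under hypothesis $e\in\{0,1\}$, write the data matrix as $Y^e+sG$. Let $y_t^e\in\mathbb R^N$ be the columns of $Y^e$, and put $M_t^e=y_t^e(y_t^e)^\top$. Take $\epsilon_{i,t}$ to contain innovations for both laws. Then (M1) holds by Hölder's inequality, and (M2) holds because the rows are independent and centered.

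The distances are a function of the Gram matrix. By Lemma B.1 and Proposition B.1, taking the supremum over $|f|\le1$,

$$\mathrm{TV}(D^0,D^1)\le Cd\,\|\Theta^1-\Theta^0\|_*+d^{o(1)}(N/d)^{1/2}.\tag{C.1}$$

The coefficients of degree $k$ in $\Theta^e$ are sums, over $t_2,\ldots,t_k$ with $t_1=0$, of

$$\operatorname{cum}\big(Y^e_{i_1,t_1}Y^e_{l_1,t_1},\ldots,Y^e_{i_k,t_k}Y^e_{l_k,t_k}\big).$$

We use the formula of Leonov and Shiryaev (1959). It expresses this cumulant as a sum, over partitions of the $2k$ factors, of the product of the cumulants of the blocks. The sum is restricted to partitions that give a connected multigraph when the blocks are taken as vertices and the $k$ products as edges.

A block contributes zero if it is a singleton or involves two different rows. A partition with $m$ blocks therefore gives at most $N^m$ nonzero coefficients. Each is $O(1)$ after summation over the columns, by connectedness and Lemma D.1. The contribution of this partition to $d\|\Theta^1-\Theta^0\|_*$ is thus at most

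$$Cd^{1-k/2}N^{m/2}=C(N/d)^{m/2}\,d^{\,1-(k-m)/2}.\tag{C.2}$$

All blocks have size at least two, so $k\ge m$. There are three cases.

*Case $k=m$.* Every block has size two. The autocovariances agree, so the contribution to $\Theta^1-\Theta^0$ is zero.

*Case $k\ge m+2$.* The bound (C.2) is at most $C(N/d)^{1/2}$.

*Case $k=m+1$.* The bound (C.2) equals $C(N^m/d^{m-1})^{1/2}$. For $m\ge v$ this is at most $C(N^v/d^{v-1})^{1/2}$. We show that the contribution is zero for $m<v$. Apart from blocks of size two, there are either two blocks of size three or one block of size four.

In the first situation $m\ge2$, so $v\ge3$. The third cumulants then agree, and the contribution vanishes.

In the second situation the graph consists of two cycles through the block of size four. They pass through $a$ and $b$ blocks of size two, where $m=a+b+1$. Summing over the columns along the cycles produces $\gamma_Y^{*a}$ and $\gamma_Y^{*b}$. The coefficient is therefore $\Lambda_{a,b}/k!$, computed for the sequence $Y$ in the row of the block of size four. Since $a+b+1<v$, it is the same under both hypotheses.

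There are boundedly many partitions with $k\le L$, so (C.1) gives (3.1). For case (i) of the theorem take $\delta=1/v$. The factor in Remark 3.1 comes from the constants $C_k$ in Lemma B.1. ∎

**Proof of Theorem 3.3.** Let $\xi,\xi'$ be independent variables with the common one-dimensional marginal law. Put

$$c_0=E\psi(\xi,\xi'),\qquad g(x)=E\psi(x,\xi)-c_0,\qquad\psi^\circ(x,y)=\psi(x,y)-c_0-g(x)-g(y).$$

Under hypothesis $e$, let $M^e_{t,ii}=g(X_{i,t})$, and let $M^e_{t,il}=\psi^\circ(X_{i,t},X_{l,t})$ for $i\ne l$. The condition on $\psi$ gives (M1), and (M2) holds by construction.

Let $Z$ be the symmetric matrix with entries $Z_{il}$, and put $S=\sum_{t=1}^dM_t^e+s\sqrt d\,Z$. Then $\tilde D_{il}=dc_0+S_{ii}+S_{ll}+S_{il}$. For $|f|\le1$, the function $u(\cdot)=Ef(\cdot+s\sqrt d\,Z)$ is admissible on $\mathcal S$, by Bessel's inequality as in (B.1). So Proposition B.1 gives (C.1) with $\tilde D^e$ in place of $D^e$.

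Consider the coefficient of $\Theta^1-\Theta^0$ for a list $G$ with $k$ edges and $m$ vertices. It is $O(1)$ by Lemma D.1. As in Lemma B.2, it vanishes unless $G$ is connected and all its degrees are at least two. Lists of this type together contribute at most (C.2).

The coefficient depends on row $i$ only through marginals whose dimension is at most the number of edges meeting $i$.

In case (ii), a nonzero coefficient thus requires a vertex that meets at least five edges. Then $2k\ge2m+3$, so $k\ge m+2$, and (C.2) is at most $C(N/d)^{1/2}$.

In case (i), some vertex must meet at least three edges, so $k\ge m+1$ and $k\ge3$. If $k=m+1$, then $m\ge2$ and (C.2) is at most $CN/\sqrt d$. Otherwise it is at most $C(N/d)^{1/2}$. ∎

## Appendix D. Auxiliary lemmas

**Lemma D.1.** Let $W_1,\ldots,W_k$ be functions of a common i.i.d. sequence that satisfy the bounds of Assumption 2.2 with windows centered at $t_1,\ldots,t_k$. Let $W_a^{(r)}$ be the conditional expectation of $W_a$ given its window of radius $r$. Then

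$$|\operatorname{cum}(W_1,\ldots,W_k)-\operatorname{cum}(W_1^{(r)},\ldots,W_k^{(r)})|\le Ce^{-cr}.$$

Moreover, both cumulants are at most $C\exp(-c\max_{a,b}|t_a-t_b|)$ in absolute value.

*Proof.* The first bound follows from multilinearity and Hölder's inequality.

For the second, we may assume the $t_a$ are not all equal. The ordered points then have a gap of length at least $\max_{a,b}|t_a-t_b|/(k-1)$. If $r$ is just under half this gap, the $W_a^{(r)}$ split into two independent groups, so their cumulant is zero. The first bound now gives the second for the $W_a$. For any $r$, the $W_a^{(r)}$ satisfy the same hypotheses up to a constant factor, so the bound holds for them as well. ∎

**Lemma D.2.** Let $V$ consist of $d$ consecutive terms of a centered stationary sequence whose cumulants of each order are absolutely summable. For every vector $x$, matrix $A$ and integer $k\ge1$,

$$E\langle V,x\rangle^{2k}\le C\|x\|^{2k},\qquad E(V^\top AV-EV^\top AV)^4\le C\|A\|^4 .$$

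If $V'$ is an independent vector of the same kind, then $E\langle V,V'\rangle^{2k}\le Cd^k$. If $\hat\Sigma$ is the average of $n$ independent copies of $VV^\top$, then $E\hat\Sigma^2\preceq C(1+d/n)I$.

*Proof.* Expand the first two moments as sums over partitions of products of cumulants. By centering, no block is a singleton. In the second moment, no block consists only of the two indices of one factor $A$.

Fix the differences between the indices within each block. This leaves one free index per block, and each free index occurs in at least two of the factors $x$ or $A$. Repeated use of the Cauchy–Schwarz inequality bounds the sum over the free indices by the product of the norms of the factors. The sum over the fixed differences converges by assumption. This proves the first two bounds.

The third bound follows by conditioning on $V'$ and using $E\|V'\|^{2k}\le Cd^k$. Finally,

$$E\hat\Sigma^2=(1-1/n)(EVV^\top)^2+n^{-1}E\big[\|V\|^2VV^\top\big].$$

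For a unit vector $x$, the first bound gives $E\langle V,x\rangle^2\le C$. Together with the Cauchy–Schwarz inequality it also gives $E\|V\|^2\langle V,x\rangle^2\le Cd$. ∎

## References

Arlot, S., Celisse, A. and Harchaoui, Z. (2019). A kernel multiple change-point algorithm via model selection. *J. Mach. Learn. Res.* 20.

Boniece, B. C., Horváth, L. and Jacobs, P. M. (2024). Change point detection in high dimensional data with U-statistics. *TEST* 33, 400–452. arXiv:2207.08933.

Bubeck, S., Ding, J., Eldan, R. and Rácz, M. Z. (2016). Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49, 503–532.

Bubeck, S. and Ganguly, S. (2018). Entropic CLT and phase transition in high-dimensional Wishart matrices. *Int. Math. Res. Not.* arXiv:1509.03258.

Chakraborty, S. and Zhang, X. (2021). A new framework for distance and kernel-based metrics in high dimensions. *Electron. J. Stat.* 15, 5455–5522.

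Chatterjee, S. (2006). A generalization of the Lindeberg principle. *Ann. Probab.* 34, 2061–2076.

Chen, H. and Zhang, N. (2015). Graph-based change-point detection. *Ann. Statist.* 43.

Chételat, D. and Wells, M. T. (2019). The middle-scale asymptotics of Wishart matrices. *Ann. Statist.* 47.

Erdős, L., Krüger, T. and Schröder, D. (2019). Random matrices with slow correlation decay. *Forum Math. Sigma* 7.

Khorunzhy, A. M., Khoruzhenko, B. A. and Pastur, L. A. (1996). Asymptotic properties of large random matrices with independent entries. *J. Math. Phys.* 37.

Kong, W. and Valiant, G. (2017). Spectrum estimation from samples. *Ann. Statist.* 45.

Kong, W. and Valiant, G. (2018). Estimating learnability in the sublinear data regime. *Adv. Neural Inf. Process. Syst.* 31.

Kunisky, D., Moore, C. and Wein, A. S. (2024). Tensor cumulants for statistical inference on invariant distributions. *Proc. FOCS*.

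Leonov, V. P. and Shiryaev, A. N. (1959). On a method of calculation of semi-invariants. *Theory Probab. Appl.* 4.

Matteson, D. S. and James, N. A. (2014). A nonparametric approach for multiple change point analysis of multivariate data. *J. Amer. Statist. Assoc.* 109.

Ray Choudhury, J. and Xie, Y. (2026). High-dimensional robust change-point detection via angular kernel statistics. arXiv:2605.25855.

Székely, G. J. and Rizzo, M. L. (2005). Hierarchical clustering via joint between-within distances: extending Ward's minimum variance method. *J. Classification* 22.

Tao, T. and Vu, V. (2011). Random matrices: universality of local eigenvalue statistics. *Acta Math.* 206.

Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge University Press.

Yan, J. and Zhang, X. (2023). Kernel two-sample tests in high dimensions: interplay between moment discrepancy and dimension-and-sample orders. *Biometrika* 110. arXiv:2201.00073.

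Zhao, P. and Feng, L. (2026). Nonparametric change-point detection and inference for high-dimensional distributions. arXiv:2609.14380.

Zhu, C. and Shao, X. (2021). Interpoint distance based two sample tests in high dimension. *Bernoulli* 27, 1189–1211.
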